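\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ido}{\int_{\partial\Omega}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[$1$--Laplacian with a source term]{A short existence proof for equations involving the $1$--Laplacian and a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molino Salas and Segura de Le\'on proved that the Dirichlet problem for the $1$--Laplacian with a subcritical source has two bounded nontrivial solutions of opposite signs. We give a short proof of their theorem which requires no critical point theory, no approximation and no $L^\infty$--estimate. The maximum of the solution is chosen first, by the intermediate value theorem, and the solution is then found by direct minimization. The argument applies to sources of arbitrary growth.
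\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\ge2$, be a bounded open set with Lipschitz boundary. The subject of this note is a class of Dirichlet problems modelled on
\begin{equation}\label{model}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=|u|^{q-1}u & \text{in }\Omega,\\[3mm]
u=0 & \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
with $q>0$. Since $u\equiv0$ is a solution, the question is whether there are others.

For a general subcritical source $f(x,u)$, Molino Salas and Segura de Le\'on \cite{MS} found two bounded nontrivial solutions. They start from mountain pass solutions of $p$--Laplacian problems, estimate them uniformly in $p$ and let $p\to1$. Two further arguments show that the limit is nonzero and that it is bounded. It is also possible to work in $BV$ from the outset, by means of nonsmooth critical point theory. Figueiredo and Pimenta do so with a Nehari method, for increasing sources independent of $x$ \cite{FP1}, and with a nonsmooth mountain pass theorem, for problems in $\RR^N$ \cite{FP2}. Both rest on a deformation lemma. More recently, Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} developed monotone iteration between sub-- and supersolutions, for sources which become monotone in $u$ after adding an increasing function, and applied it to concave--convex problems.

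Our proof exploits a feature of the case $p=1$: the maximum $t$ of a solution, and a set $E$ on which it is attained, can be found before the solution itself. We choose $t$ so that the Cheeger constant of $\Omega$ with weight $f(\cdot,t)$ equals $1$, and we let $E$ be a corresponding Cheeger set. Then $t\chi_E$ acts as a subsolution and the constant $t$ as a supersolution, and it suffices to minimize the energy between them. The minimizer is nonzero and bounded by construction.

The tools are well known. That level sets of optimal functions are Cheeger sets can be found in \cite{KF} and, with nonnegative weights, in \cite{IL,CC}. Minimizing between a subsolution and a supersolution is the variational form of Perron's method \cite[Chapter I, Section 2]{St}. For a source independent of $u$, the role of dual norm $1$ as a threshold is established in \cite{MST}; it is applied to Gelfand problems in \cite{MS2}. What we add is the choice of the pair $t\chi_E\le t$, which turns a problem with mountain pass geometry into a minimization. None of these papers is needed below: we rely only on basic properties of $BV$ functions and on Anzellotti's pairing, which enters the very definition of solution.

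\subsection{Assumptions and main result}

Consider
\begin{equation}\label{problem}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=f(x,u) & \text{in }\Omega,\\[3mm]
u=0 & \text{on }\partial\Omega,
\end{array}
\right.
\tag{$P$}
\end{equation}
where $f:\Omega\times\RR\to\RR$ is a Carath\'eodory function, and put $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$. The hypotheses are those of \cite{MS}:
\begin{enumerate}
\item[(i)] for some $\alpha>0$, $\limsup_{s\to0}|f(x,s)|/|s|^\alpha<\infty$ uniformly in $x\in\Omega$;
\item[(ii)] for some $C>0$ and $0<q<\frac1{N-1}$, $|f(x,s)|\le C(1+|s|^q)$ on $\Omega\times\RR$;
\item[(iii)] for some $\kappa>1$ and $s_0>0$, $0<\kappa F(x,s)\le sf(x,s)$ whenever $x\in\Omega$ and $|s|\ge s_0$.
\end{enumerate}
In particular, $f$ need not be monotone, and $f(\cdot,s)$ may change sign when $|s|<s_0$.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{main}
If {\rm(i)--(iii)} hold, then \eqref{problem} has two nontrivial solutions $v,w\in BV(\Omega)\cap L^\infty(\Omega)$, in the sense of Definition \ref{def}, such that $v\le0\le w$ a.e. in $\Omega$.
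\end{theorem}

Section 2 collects the background and Section 3 contains the proof. In Section 4, which is not needed for Theorem \ref{main}, we see that the same argument gives a necessary and sufficient condition for existence, and we work out two examples.

\section{Preliminaries}

We equip $BV(\Omega)$ with the norm
\[
\|u\|=\io|Du|+\ido|u|\dH ,
\]
which is the total variation in $\RR^N$ of the extension of $u$ by zero. Thus $P(A)=\|\chi_A\|$ is the perimeter in $\RR^N$ of a set $A\subset\Omega$. The following facts are in \cite[Chapter 3]{AFP}.

\smallskip
\noindent\emph{Compactness.} A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to a function of $BV(\Omega)$, and $\|\cdot\|$ is lower semicontinuous for this convergence.

\smallskip
\noindent\emph{Sobolev inequality.} $\|u\|_{L^{N/(N-1)}}\le S\|u\|$, where $S=S(N)$.

\smallskip
\noindent\emph{Coarea formula.} $\int_0^\infty P(\{u>s\})\,ds=\|u^+\|\le\|u\|$. Splitting the integral at $t>0$ and writing $T_t(s)=\min\{s^+,t\}$, we get
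\begin{equation}\label{split}
\|T_t(u)\|+\|(u-t)^+\|\le\|u\|\qquad\text{for all }u\in BV(\Omega).
\end{equation}

Let $\z\in L^\infty(\Omega;\RR^N)$ satisfy $\|\z\|_\infty\le1$ and $\dv\z\in L^N(\Omega)$, and let $u\in BV(\Omega)$. Anzellotti \cite{An} defines a Radon measure $(\z,Du)$, extending $\z\cdot\nabla u$, and a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$. They satisfy $|(\z,Du)|\le|Du|$ as measures, $|[\z,\nu]|\le1$, and Green's formula
\begin{equation}\label{green}
-\io u\dv\z=\io(\z,Du)-\ido u\,[\z,\nu]\dH .
\end{equation}

\begin{definition}\label{def}
A function $u\in BV(\Omega)$ solves \eqref{problem} if, for some $\z\in L^\infty(\Omega;\RR^N)$ with $\|\z\|_\infty\le1$,
\begin{enumerate}
\item $-\dv\z=f(x,u)$ in $\mathcal D'(\Omega)$;
\item $(\z,Du)=|Du|$ as measures on $\Omega$;
\item $[\z,\nu]\in\sign(-u)$ $\mathcal H^{N-1}$--a.e. on $\partial\Omega$, where $\sign(0)=[-1,1]$.
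\end{enumerate}
\end{definition}

The field $\z$ will come from the usual description of the subdifferential of the total variation (see \cite{ABCM,KS}). We prove the part that we need.

\begin{lemma}\label{field}
Let $w\in BV(\Omega)\cap L^\infty(\Omega)$ be such that $f(\cdot,w)\in L^\infty(\Omega)$ and
\begin{equation}\label{vi}
\io f(x,w)\varphi\le\|w+\varphi\|-\|w\|\qquad\text{for all }\varphi\in BV(\Omega)\cap L^\infty(\Omega).
\end{equation}
Then $w$ solves \eqref{problem}.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$, inequality \eqref{vi} applied to $\pm\varphi$ gives $|\io f(x,w)\varphi|\le\io|\nabla\varphi|$. Hence $\nabla\varphi\mapsto\io f(x,w)\varphi$ is a linear functional of norm at most $1$ on a subspace of $L^1(\Omega;\RR^N)$. By the Hahn--Banach theorem it is represented by a field $\z$ with $\|\z\|_\infty\le1$, and this is condition (1). Taking $\varphi=-w$ in \eqref{vi}, we get $\|w\|\le-\io w\dv\z$, which by \eqref{green} reads
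\[
\io\big(|Dw|-(\z,Dw)\big)+\ido\big(|w|+w[\z,\nu]\big)\dH\le0 .
\]
The measure in the first term and the integrand in the second are nonnegative. So both vanish, which gives (2) and (3).
\end{proof}

\section{Proof of Theorem \ref{main}}

It is enough to find $w$. Indeed, $\tilde f(x,s)=-f(x,-s)$ also satisfies (i)--(iii), and if $\tilde w\ge0$ is a solution for $\tilde f$ with field $\tilde\z$, then $v=-\tilde w$ is a solution for $f$ with field $-\tilde\z$.

By (i) and (ii),
\begin{equation}\label{weak}
f(\cdot,0)=0,\qquad f\text{ is bounded on }\Omega\times[0,M]\text{ for every }M>0 .
\end{equation}

\subsection{Choice of the maximum}

For $s\ge0$ define
\[
\mu(s)=\max\Big\{\io f(x,s)\,u\ :\ u\in BV(\Omega),\ u\ge0,\ \|u\|\le1\Big\}.
\]
The maximum exists because $f(\cdot,s)$ is bounded and the admissible set is compact in $L^1(\Omega)$. Clearly $\mu(0)=0$. The H\"older and Sobolev inequalities give
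\[
|\mu(s)-\mu(s')|\le S\,\|f(\cdot,s)-f(\cdot,s')\|_{L^N},
\]
so $\mu$ is continuous, by dominated convergence. By (iii), $s^{-\kappa}F(x,s)$ is positive and nondecreasing for $s\ge s_0$. Testing with the constant $1/P(\Omega)$, we obtain for such $s$
\[
P(\Omega)\,\mu(s)\ge\io f(x,s)\ge\frac\kappa s\io F(x,s)\ge\frac{\kappa s^{\kappa-1}}{s_0^\kappa}\io F(x,s_0),
\]
and so $\mu(s)\to\infty$ as $s\to\infty$. We may therefore fix $t>0$ with $\mu(t)=1$. Setting $g=f(\cdot,t)$, we have
\begin{equation}\label{super}
\io g\,u\le\|u\|\qquad\text{for all }0\le u\in BV(\Omega),
\end{equation}
with equality for some $u_0\not\equiv0$. By the coarea formula and Fubini's theorem,
\[
0=\|u_0\|-\io g\,u_0=\int_0^\infty\Big(P(\{u_0>s\})-\int_{\{u_0>s\}}g\Big)\,ds .
\]
The integrand is nonnegative by \eqref{super}, hence zero for a.e. $s>0$. Thus some level set $E$ of $u_0$ satisfies
\begin{equation}\label{sub}
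|E|>0,\qquad P(E)=\int_Eg .
\end{equation}

\subsection{Existence of a bounded nontrivial solution}

Write $T=T_t$ and, for $u\in BV(\Omega)$, set
\[
I(u)=\|u\|-\io H(x,u),\qquad H(x,s)=\int_0^sf(x,T(\sigma))\,d\sigma .
\]
By \eqref{weak}, $H(x,\cdot)$ is of class $C^1$ with derivative bounded uniformly in $x$, and
\begin{equation}\label{H}
H(x,s)=H(x,T(s))+g(x)(s-t)^+\qquad\text{for all }s\in\RR.
\end{equation}
We minimize $I$ over
\[
K=\{u\in BV(\Omega)\ :\ t\chi_E\le u\le t\ \text{ a.e.}\},
\]
which contains the constant $t$. On $K$ the term $\io H(x,u)$ is bounded and continuous for $L^1$--convergence. Hence, by compactness and lower semicontinuity, there is a minimizer $w\in K$. Like every element of $K$, it is nonnegative, bounded and nontrivial. It only remains to check \eqref{vi}.

First, truncation does not increase $I$: by \eqref{H}, \eqref{split} and \eqref{super},
\[
I(u)-I(T(u))\ge\|(u-t)^+\|-\io g\,(u-t)^+\ge0 .
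\]
If $u\ge t$ on $E$, then $T(u)\in K$. Therefore
\begin{equation}\label{min}
I(w)\le I(u)\qquad\text{for all }u\in BV(\Omega)\text{ with }u\ge t\text{ a.e. on }E .
\end{equation}

Now let $\varphi\in BV(\Omega)\cap L^\infty(\Omega)$, $k=\|\varphi\|_\infty$ and $0<\varepsilon<1$. Since $w=t$ and $\varphi+k\ge0$ on $E$, the function $u_\varepsilon=w+\varepsilon(\varphi+k\chi_E)$ is admissible in \eqref{min}. Writing $u_\varepsilon=(1-\varepsilon)w+\varepsilon(w+\varphi)+\varepsilon k\chi_E$ and using the triangle inequality, we get
\[
\io\frac{H(x,u_\varepsilon)-H(x,w)}{\varepsilon}
\le\frac{\|u_\varepsilon\|-\|w\|}{\varepsilon}
\le\|w+\varphi\|-\|w\|+kP(E).
\]
Let $\varepsilon\to0$. By dominated convergence, and since $f(x,w)=g$ on $E$,
\[
\io f(x,w)\varphi+k\int_Eg\le\|w+\varphi\|-\|w\|+kP(E).
\]
The terms containing $k$ cancel by \eqref{sub}, and what is left is \eqref{vi}. By Lemma \ref{field}, $w$ solves \eqref{problem}. \qed

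\section{An existence criterion and explicit examples}

The restriction on $q$ played no part above, and (iii) served only to make $\mu$ reach the value $1$. This last condition is also necessary.

\begin{proposition}
Let $f$ be a Carath\'eodory function satisfying \eqref{weak}. Then \eqref{problem} has a bounded nontrivial solution $w\ge0$ if and only if $\mu(s)\ge1$ for some $s>0$. In that case, the least value of $\|w\|_\infty$ among such solutions is $\min\{t>0:\mu(t)=1\}$.
\end{proposition}

\begin{proof}
Section 3 shows, from \eqref{weak} alone, that $\mu$ is continuous, that $\mu(0)=0$, and that each $t$ with $\mu(t)=1$ is the $L^\infty$--norm of a nonnegative solution. So it suffices to prove that $\mu(M)\ge1$ whenever $w\ge0$ is a solution with $0<M=\|w\|_\infty<\infty$.

By \eqref{green}, $\io f(x,w)u\le\|u\|$ for all $u\in BV(\Omega)$, with equality for $u=w$. For $0<k<M$, let $r_k=(w-k)^+=w-T_k(w)$, which is not identically zero. Then \eqref{split} and the H\"older and Sobolev inequalities give
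\[
\|r_k\|\le\|w\|-\|T_k(w)\|\le\io f(x,w)\,r_k\le\big(\mu(M)+S\delta_k\big)\|r_k\|,
\]
where $\delta_k$ is the $L^N$--norm of $\big(f(\cdot,w)-f(\cdot,M)\big)\chi_{\{w>k\}}$. By dominated convergence, $\delta_k\to0$ as $k\uparrow M$. Hence $\mu(M)\ge1$.
\end{proof}

\begin{example}
If $g=f(\cdot,t)\ge0$, then $w=t\chi_E$ is already a solution. Indeed, $f(x,w)=g\chi_E$, and \eqref{sub} and \eqref{super} give
\[
\int_Eg\,\varphi=\int_Eg\,(w+\varphi)-\|w\|\le\io g\,(w+\varphi)^+-\|w\|\le\|w+\varphi\|-\|w\| .
\]
For the model problem \eqref{model} we have $\mu(s)=s^q/h(\Omega)$, where $h(\Omega)$ is the Cheeger constant, that is, the minimum of $P(A)/|A|$ over $A\subset\Omega$ with $|A|>0$. Thus, for every $q>0$ and every set $E$ attaining this minimum, $\pm h(\Omega)^{1/q}\chi_E$ are solutions. In a ball of radius $R$ these are the constant solutions $\pm(N/R)^{1/q}$ exhibited in \cite{MS}.
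\end{example}

\begin{example}
If $g$ changes sign, $t\chi_E$ may fail to be a solution, which is the reason for minimizing over $K$. Let $\Omega$ be the unit disc of $\RR^2$, let $E=\{\frac12<|x|<1\}$, and put $g=4$ on $E$ and $g=-4$ on $\Omega\setminus E$. For $0<q<1$, let $f$ be odd in $s$, with
\[
f(x,s)=g(x)\min\{s,1\}+(s^q-1)^+\qquad\text{for }s\ge0 .
\]
Then (i)--(iii) hold and $f(\cdot,1)=g$. The Lipschitz field equal to $(|x|^{-2}-2)x$ on $E$ and to $2x$ on $\Omega\setminus E$ has length at most $1$ and divergence $-g$, so \eqref{super} follows from \eqref{green}. Moreover, $P(E)=3\pi=\int_Eg$. Hence $\mu(1)=1$ and \eqref{sub} holds. However, \eqref{green} shows that every solution $u$ satisfies $\io f(x,u)\le P(\Omega)=2\pi$, whereas $\io f(x,\chi_E)=3\pi$.
\end{example}

\end{document}
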